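\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ol}{\overline}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\coker}{coker}

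\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Locally trivial 0-cycles on quadric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero cycles, quadric fibrations, local-global principles, norm groups}
\subjclass[2020]{Primary: 14C25; Secondary: 14G12, 11G35, 11E12.}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field, fibred in conics or quadric surfaces over a curve of any genus. We determine the group of 0-cycle classes on $X$ that vanish over every completion: it is dual to an explicit finite group of quadratic characters. The result is unconditional. As an application, we show that the description of this group by the N\'eron--Severi torus, conjectured by Colliot-Th\'el\`ene and Sansuc for geometrically rational surfaces, fails for geometrically rational threefolds over every number field.
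\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $k$ with set of places $\Omega$, and a smooth, projective, geometrically integral $k$-variety $X$. The local-global study of 0-cycles on $X$ concerns the map $\CH_0(X)\to\prod_{v}\CH_0(X_{k_v})$. Its image is expected to be governed by the Brauer--Manin pairing, and this is known for large classes of fibrations (see e.g.\ \cite{Sal88,CT00,HW16}). Less is known about its kernel
\[
\Sha\CH_0(X):=\ker\Bigl(\CH_0(X)\longrightarrow\prod_{v\in\Omega}\CH_0(X_{k_v})\Bigr),
\]
which measures the failure of the local-global principle for rational equivalence.

Suppose that $X$ is geometrically rational, and let $T_X$ be the torus with character group $\Pic(X_{\ol k})$. The characteristic map of \cite{CTS81} sends 0-cycles of degree $0$ to $\H^1(k,T_X)$, and induces a homomorphism
\begin{equation}\label{eq:char}
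\Sha\CH_0(X)\longrightarrow\Sha^1(k,T_X).
\end{equation}
For surfaces, Colliot-Th\'el\`ene and Sansuc \cite{CTS81} conjectured that \eqref{eq:char} is an isomorphism. Colliot-Th\'el\`ene \cite{CT83} proved its injectivity, and Salberger \cite{Sal88} proved the conjecture for conic bundles over $\P^1$.

The next case to be studied was that of fibrations in quadrics over a curve \cite{CTSk93,PS95}. For quadrics of dimension at least $3$, the local-global principle was established by Parimala and Suresh \cite{PS95}. For conics and quadric surfaces, Sato \cite{Sato} gave a sufficient condition for it to hold. To our knowledge, the group $\Sha\CH_0(X)$ had not been determined in general in these two remaining cases, and it was not known whether \eqref{eq:char} is injective in dimension greater than $2$. In this paper we settle both questions.

Henceforth, let $C$ be a smooth, projective, geometrically integral curve over $k$, and let $\pi\colon X\to C$ be a morphism whose generic fibre $Q$ is a smooth quadric of dimension $1$ or $2$. Fix a diagonal form $q=\lr{a_1,a_2,a_3,a_4}$ over $k(C)$ as follows. If $\dim Q=2$, it is an equation for $Q$. If $\dim Q=1$, then $\lr{a_1,a_2,a_3}$ is an equation for $Q$ and $a_4=a_1a_2a_3$. In both cases, $Q$ has a point over an extension of $k(C)$ exactly when $q$ is isotropic over it.

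Let $Z$ be the finite set of closed points $x\in C$ at which exactly two of the $a_i$ have odd order. For $x\in Z$, group the $a_i$ into two pairs according to the parity of their order. The negative of the product of each pair has even order at $x$, so we obtain two classes $\delta_x,\delta'_x\in k(x)^*/k(x)^{*2}$.

\begin{definition}\label{def:main}
For a field $K\supset k$, let $N_K\subset K(C)^*$ be the subgroup generated by the norms from all finite extensions $L/K(C)$ with $Q(L)\ne\emptyset$. For $v\in\Omega$, put $N_v:=N_{k_v}$ and $M_v:=k_v^*\cap N_v$. Writing $(\cdot,\cdot)_v\in\Z/2$ for the Hilbert symbol, we define two subgroups of $k^*/k^{*2}$:
\begin{align*}
\cX&:=\{a:\ (a,c)_v=0\text{ for all }v\in\Omega\text{ and all }c\in M_v\},\\
\cX_0&:=\bigl\langle N_{k(x)/k}(\delta_x):\ x\in Z,\ \delta_x=\delta_x'\bigr\rangle .
\end{align*}
\end{definition}

If $z\in\Sha\CH_0(X)$, then $\pi_*z$ is the divisor of a function $f\in k(C)^*$. We will see that there are constants $c_v\in k_v^*$, almost all equal to $1$, with $f/c_v\in N_v$. Our first result says that the reciprocity laws violated by these constants determine $z$ completely.

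\begin{theorem}\label{thm:duality}
The group $\cX$ is finite and contains $\cX_0$. The formula $\lr{z,a}:=\sum_{v\in\Omega}(a,c_v)_v$ defines a perfect pairing
\[
\Sha\CH_0(X)\times\cX/\cX_0\longrightarrow\Z/2 .
\]
\end{theorem}

No hypothesis on the Tate--Shafarevich group of the Jacobian of $C$ is needed.

\begin{corollary}\label{cor:bound}
Let $\Lambda/k$ be a finite Galois extension containing $k(x)(\sqrt{\delta_x})$ for every $x\in Z$ with $\delta_x\ne1$ and $\delta'_x\neq1$. Then the order of $\Sha\CH_0(X)$ divides that of $\Hom(\Gal(\Lambda/k),\Z/2)$. In particular, $\Sha\CH_0(X)=0$ if $X\to C$ is a quadric surface bundle whose fibres have corank at most $1$.
\end{corollary}

At a place of bad reduction, the group $M_v$ can be smaller than the singular fibres would suggest. This leads to our second result.

\begin{theorem}\label{thm:example}
Over every number field $k$ there is a smooth, projective, geometrically rational threefold $X$, with points $p_0,p_\infty\in X(k)$, such that:
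\begin{enumerate}[(i)]
\item $\Sha\CH_0(X)\cong\Z/2$, generated by $p_0-p_\infty$;
\item $\Sha^1(k,T_X)=0$;
\item if $k$ is totally imaginary, then the class of $p_0-p_\infty$ in $\H^6_{\textup{\'et}}(X,\mu_n^{\otimes3})$ vanishes for every $n\geq 1$.
\end{enumerate}
In particular, \eqref{eq:char} is not injective.
\end{theorem}

In fact, no formula in terms of the N\'eron--Severi torus alone can describe $\Sha\CH_0(X)$ in dimension $3$.

\begin{theorem}\label{thm:overQ}
Put $R(t)=(t^2+3t+4)(t^2-32t+4)$. For $\varepsilon\in\Q^*$, let $X_\varepsilon$ be the smooth projective model, constructed in Section~\ref{sec:model}, of the fibration
\[
y_1^2+y_2^2=7R(t)\bigl(t\,y_3^2+(t+\varepsilon R(t))\,y_4^2\bigr)
\]
over $\P^1_\Q$. The tori $T_{X_1}$ and $T_{X_7}$ are isomorphic, but $\Sha\CH_0(X_1)=0$ and $\Sha\CH_0(X_7)\cong\Z/2$.
\end{theorem}

\begin{remark}
Three earlier ideas enter the proofs. The description of 0-cycles by norm groups, and its link with the discriminant curve, are due to Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk93}. Parimala and Suresh \cite{PS95} used Kato's theorems \cite{Kat86} in this setting, and found 0-cycles over $p$-adic fields that \'etale cohomology does not detect. Our construction of global cycles is a version of Salberger's interpolation device \cite{Sal88}, which was extended to arbitrary base curves in \cite{CT00}. Our results concern only the kernel of the global-to-local map. They do not contradict the conjecture of \cite{CTS81} for surfaces, or the conjectures on the image of that map.
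\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:prelims} fixes a model of $X$ and recalls the relation between its 0-cycles, norm groups and Galois cohomology. In Section~\ref{sec:obstruction} we define the pairing of Theorem~\ref{thm:duality} and show that it detects every locally trivial class. In Section~\ref{sec:construction} we construct enough such classes to complete the proof. Section~\ref{sec:threefolds} contains the proofs of Theorems~\ref{thm:example} and~\ref{thm:overQ}.

\subsection{Notation and conventions}
The letter $K$ denotes a field containing $k$. We write $\CH_0(X_K/C_K)$ for the kernel of $\pi_*\colon\CH_0(X_K)\to\CH_0(C_K)$. For a field $F$ we abbreviate $\H^i(F,\Z/2)$ to $\H^i(F)$, and we write $(b_1,\dots,b_i)\in\H^i(F)$ for the cup product of the classes of $b_1,\dots,b_i\in F^*$. We identify $\H^2(F)$ with $\Br(F)[2]$. A rational point of the fibre $X_x$ means a point over the residue field of $x$.

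\section{Preliminaries}\label{sec:prelims}

\subsection{A model of the fibration}\label{sec:model}
Near a closed point $x\in C$ with uniformiser $\varpi$, the form $q$ is similar to one of
\begin{equation}\label{eq:types}
\lr{u_1,u_2,u_3,u_4},\qquad\lr{u_1,u_2,u_3,\varpi u_4},\qquad\lr{u_1,u_2,\varpi u_3,\varpi u_4},
\end{equation}
where the $u_i$ are units. Here we only permute the $a_i$, multiply them by squares, and multiply them all by a common factor. We say that $x$ has type I, II or III accordingly, and we give a closed point of $C_K$ over $x$ the same type. All other closed points of $C_K$ have type I. The points of type III on $C$ are those of $Z$, and there $\delta_x=-u_1u_2(x)$ and $\delta_x'=-u_3u_4(x)$.

The group $\CH_0$ is a birational invariant of smooth projective varieties, compatibly with extension of the ground field \cite[Example 16.1.11]{Ful}. We may therefore choose $X$ as follows. If $\dim Q=1$, we take the diagonal conic bundle with local equations $\lr{u_1,u_2,u_3}$ outside $Z$ and $\lr{u_1,u_2,\varpi u_3}$ on $Z$. If $\dim Q=2$, we start with the diagonal quadric bundle with local equations \eqref{eq:types}. Its only singularities are ordinary double points, given over each $x\in Z$ by
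\[
\varpi=y_1=y_2=u_3y_3^2+u_4y_4^2=0 ,
\]
and we let $X$ be their blow-up. In both cases, the fibre over a point of type I is a smooth quadric, which has a rational point exactly when the reduction of $\lr{u_1,u_2,u_3,u_4}$ is isotropic.

\begin{lemma}\label{lem:fibres}
Let $x$ be a closed point of $C_K$. The degree map on $\CH_0(X_x)$ is injective. If $x$ has type II or III, then $X_x$ has a rational point.
\end{lemma}

\begin{proof}
For smooth quadrics, injectivity is proved in \cite{Swa89}. If $X_x$ is a cone with a single vertex, then every closed point can be joined to the vertex by a line over its residue field.

It remains to treat type III when $\dim Q=2$. The fibre then consists of the strict transform of a pair of planes, together with the exceptional divisor. Let $\ell\cong\P^1_{K(x)}$ be the strict transform of the line $y_1=y_2=0$. Each component of the exceptional divisor is a smooth quadric surface over the residue field of a double point, and meets $\ell$ in a point defined over that field. A closed point lying neither on $\ell$ nor on the exceptional divisor can be joined, over its residue field, to a rational point of $\ell$ by a line. So every 0-cycle on $X_x$ is rationally equivalent to one on $\ell$.
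\end{proof}

\subsection{Norm groups and 0-cycles}
Call $f\in K(C)^*$ \emph{admissible} if it has even order at every closed point of $C_K$ whose fibre has no rational point. Such a fibre is a smooth anisotropic quadric. It has a point of degree $2$, and none of odd degree by Springer's theorem. Hence $f$ is admissible if and only if $\divisor(f)$ is the pushforward of a 0-cycle on $X_K$.

The next statement is the version for our model of a result of \cite{CTSk93}.

\begin{proposition}\label{prop:phi}
Every element of $K^*N_K$ is admissible. Sending a cycle $z$ to a function with divisor $\pi_*z$ defines an injective homomorphism
\[
\varphi_K\colon\CH_0(X_K/C_K)\longrightarrow K(C)^*/K^*N_K ,
\]
whose image consists of the classes of admissible functions.
\end{proposition}

\begin{proof}
A finite extension $L/K(C)$, with a point of $Q(L)$, gives a smooth projective curve $D$ with function field $L$ and a $C$-morphism $j\colon D\to X_K$. For $g\in L^*$ we have
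\[
\pi_*j_*\divisor(g)=\divisor(N_{L/K(C)}\,g).
\]
This proves the first assertion. The normalisation of every horizontal curve in $X_K$ arises in this way, and principal divisors on vertical curves push forward to zero. So $\varphi_K$ is well defined, and its image is as stated.

If $\varphi_K(z)=1$, the same formula shows that $z$ is rationally equivalent to a cycle whose pushforward is the zero divisor. Such a cycle is a sum of cycles of degree $0$ in closed fibres, and is trivial by Lemma~\ref{lem:fibres}.
\end{proof}

\subsection{A cohomological criterion}
Let $d=a_1a_2a_3a_4$, let $E=k(C)[y]/(y^2-d)$, and let $C'$ be the normalisation of $C$ in $E$. This is a smooth projective curve, possibly disconnected. If $q$ is similar to $\lr{1,-A,-B,ABd}$, then $q_E$ is similar to the norm form of the quaternion algebra $\alpha=(A,B)\in\H^2(E)$. In particular, $\alpha$ depends only on $q$. Put $E_K=E\otimes_{k(C)}K(C)$.

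By Knebusch's norm principle, $N_K$ is the group generated by the products of two non-zero values of $q$ over $K(C)$. This group consists of the elements of $K(C)^*$ that are reduced norms from $\alpha$ over $E_K$; see \cite[\S2]{CTSk93} for both facts. By \cite[Theorem 12.2]{MS82}, it follows that
\begin{equation}\label{eq:criterion}
N_K=\{f\in K(C)^*:\ (f)\cup\alpha=0\text{ in }\H^3(E_K)\}.
\end{equation}

\begin{theorem}[{Kato \cite[Theorem 0.8 and Proposition 5.2]{Kat86}}]\label{thm:kato}
\leavevmode
\begin{enumerate}[(i)]
\item The map $\H^3(E)\to\prod_{v\in\Omega}\H^3(E_{k_v})$ is injective.
\item Let $v$ be a non-dyadic finite place such that $C'_{k_v}$ has a smooth proper model over $\cO_v$. Then a class in $\H^3(E_{k_v})$ is zero if its residues at all closed points of $C'_{k_v}$ are zero.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:residues}
Let $f\in K(C)^*$. Let $m$ be a closed point of $C'_K$ lying over $x\in C_K$, and let $\rho\in\H^2(K(m))$ be the residue of $(f)\cup\alpha$ at $m$.
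\begin{enumerate}[(i)]
\item If $x$ has type I and $f$ is admissible, then $\rho=0$.
\item If $x$ has type II, then $\rho=0$.
\item If $x$ has type III, then $K(m)=K(x)(\sqrt{\delta_x\delta_x'})$. If moreover $f$ is a unit at $x$, then $\rho=(f(x),\delta_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the three cases, we may take the orders of $(A,B,d)$ at $x$ to be $(0,0,0)$, $(0,0,1)$ and $(0,1,0)$ respectively. In the first two cases, $\rho=\ord_m(f)\,\alpha(m)$. In type I, $\alpha(m)=0$ whenever $X_x$ has a rational point. In type II, $C'_K\to C_K$ is ramified at $m$, so $\ord_m(f)$ is even. In type III, we may take $A(x)=\delta_x$ and $(Ad)(x)=\delta_x'$, and $B$ is a uniformiser at $m$.
\end{proof}

\section{An obstruction to rational equivalence}\label{sec:obstruction}

\subsection{Places of good reduction}\label{sec:good}
For $x\in Z$, call a place $w$ of $k(x)$ \emph{split} if $\delta_x$ or $\delta'_x$ is a square in $k(x)_w$.

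Fix a closed point $x^*\in C$ of type I. Cover $C$ by finitely many affine open sets, on each of which $q$ is similar to a form \eqref{eq:types}, with the $u_i$ invertible and with $\varpi$ cutting out a single closed point. Let $S\subset\Omega$ be a finite set, containing the archimedean and dyadic places, which is so large that:
\begin{itemize}
\item $C$ and $C'$ have smooth projective models $\cC$ and $\cC'$ over $\cO_S$;
\item the closures in $\cC$ of the points of $Z\cup\{x^*\}$ are disjoint and \'etale over $\cO_S$;
\item the chosen cover extends to a cover of $\cC$ on which the $u_i$ remain invertible, and on which each $\varpi$ cuts out the closure of its zero.
\end{itemize}
These conditions persist when $S$ is enlarged. They imply that $\delta_x$ and $\delta'_x$ are represented by elements that are units outside $S$.

\begin{lemma}\label{lem:good}
Let $v\notin S$.
\begin{enumerate}[(i)]
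\item Let $\theta$ be a closed point of $C_{k_v}$ whose fibre has no rational point. Then, in $\cC_{\cO_v}$, the closure of $\theta$ meets the closure of some $x\in Z$ at a non-split place $w\mid v$.
\item Let $f\in k_v(C)^*$ be admissible and invertible along $Z$. Suppose that $f(x)$ is a unit at $w$, for every $x\in Z$ and every non-split place $w\mid v$ of $k(x)$. Then $f\in N_v$.
\item We have $\cO_v^*\subset M_v$. If all the places above $v$ of the fields $k(x)$, $x\in Z$, are split, then $M_v=k_v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The closure of $\theta$ lies in one of the chosen open sets. Evaluating the corresponding form \eqref{eq:types} at $\theta$ gives an anisotropic form over the non-dyadic local field $k_v(\theta)$. It cannot have three unit coefficients. So it is of the third kind and $\varpi(\theta)$ is not a unit. Thus $\theta$ meets some $x\in Z$ at a place $w$. If $w$ were split, Hensel's lemma would make $\lr{u_1,u_2}$ or $\lr{u_3,u_4}$ isotropic at $\theta$.

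(ii) By Lemma~\ref{lem:residues}, the only possible residues of $(f)\cup\alpha$ are the classes $(f(x),\delta_x)$ over the fields $k(x)_w(\sqrt{\delta_x\delta'_x})$. If $w$ is split, then $\delta_x$ is a square in this field. Otherwise both entries are units. So all residues vanish, and we conclude by Theorem~\ref{thm:kato}(ii) and \eqref{eq:criterion}.

(iii) Apply (ii) to constant functions.
\end{proof}

\subsection{The pairing}
Set
\[
\mathcal{G}:=\coker\Bigl(k^*\longrightarrow\bigoplus_{v\in\Omega}k_v^*/M_v\Bigr).
\]
Each $M_v$ contains $k_v^{*2}$, and almost all contain $\cO_v^*$. So $\mathcal G$ is a discrete quotient of the id\`ele class group of exponent at most $2$, and is therefore finite. By class field theory, the pairing $((c_v),a)\mapsto\sum_v(a,c_v)_v$ identifies $\cX$ with its dual. In particular, $\cX$ is finite.

Since $\Pic(C)\to\Pic(C_{k_v})$ is injective, $\Sha\CH_0(X)$ is contained in $\CH_0(X/C)$. A function $f\in k(C)^*$ that is admissible over every $k_v$ is admissible over $k$, by the Hasse--Minkowski theorem applied to the smooth fibres. Hence Proposition~\ref{prop:phi} gives
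\begin{equation}\label{eq:sha}
\Sha\CH_0(X)\cong\{f\in k(C)^*:\ f\in k_v^*N_v\text{ for all }v\in\Omega\}\big/k^*N_k .
\end{equation}

For $f$ as in \eqref{eq:sha}, choose $c_v\in k_v^*$ with $f/c_v\in N_v$. Each $c_v$ is unique modulo $M_v$. The class $(f)\cup\alpha$ has finitely many non-zero residues on $C'$, and each is a Brauer class over a number field. So they all vanish at almost all places. By Theorem~\ref{thm:kato}(ii), we may therefore take $c_v=1$ for almost all $v$. We obtain a homomorphism
\[
\gamma\colon\Sha\CH_0(X)\longrightarrow\mathcal G,\qquad f\longmapsto(c_v)_v .
\]

\begin{proposition}\label{prop:injective}
The map $\gamma$ is injective. Moreover, $\cX_0\subset\cX$, and the image of $\gamma$ is orthogonal to $\cX_0$.
\end{proposition}

\begin{proof}
Suppose that $\gamma(f)=0$. Then there is $c\in k^*$ with $f/c\in N_v$ for all $v$. By \eqref{eq:criterion} and Theorem~\ref{thm:kato}(i), we have $f/c\in N_k$.

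Now let $x\in Z$ satisfy $\delta_x=\delta'_x$. Choose $m\in C'$ above $x$, so that $k(m)=k(x)$. For any $c\in k_v^*$, the projection formula gives
\begin{equation}\label{eq:projection}
\sum_{w\mid v}(c,\delta_x)_w=(c,N_{k(x)/k}\delta_x)_v .
\end{equation}
If $c\in M_v$, then every term on the left vanishes, by \eqref{eq:criterion} and Lemma~\ref{lem:residues}(iii). Thus $\cX_0\subset\cX$.

Finally, let $f$ and $(c_v)$ be as above, and let $\rho\in\Br(k(x))$ be the residue of $(f)\cup\alpha$ at $m$. Since $(f)\cup\alpha=(c_v)\cup\alpha$ over $k_v$, the local invariant of $\rho$ at $w\mid v$ is $(c_v,\delta_x)_w$. These invariants sum to zero. By \eqref{eq:projection}, $\gamma(f)$ is orthogonal to $N_{k(x)/k}\delta_x$.
\end{proof}

\section{Constructing locally trivial 0-cycles: proof of Theorem~\ref{thm:duality}}\label{sec:construction}

Fix a family $(c_v)_{v\in\Omega}$, with $c_v\in k_v^*$ equal to $1$ for almost all $v$, that is orthogonal to $\cX_0$. Enlarge $S$ so that $c_v=1$ for $v\notin S$. We must find $f\in k(C)^*$ with $f/c_v\in N_v$ for all $v$. We first choose the values of $f$ on $Z$, and then interpolate.

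\subsection{The values on $Z$}
We use Dirichlet's theorem in the following form. Given a number field and a finite set $T$ of its places containing the archimedean ones, there is an element with any prescribed signs at the real places, and arbitrarily close to prescribed non-zero values at the finite places of $T$, which is a unit outside $T$ except at one place, where it is a uniformiser.

\begin{lemma}\label{lem:values}
For each $x\in Z$ there is $\lambda_x\in k(x)^*$ such that:
\begin{enumerate}[(i)]
\item $\lambda_x/c_v$ is a square in $k(x)\otimes_kk_v$ for all $v\in S$;
\item $\lambda_x$ is integral at all places not above $S$, and is a unit at those which are not split.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the set of places of $k(x)$ above $S$, and put $\sigma=\sum_{v\in S}\sum_{w\mid v}(c_v,\delta_x)_w$.

If $\sigma=0$, choose $\lambda_x$ satisfying (i) which is a unit outside $T$, except at one place $w_1$ where it is a uniformiser. Hilbert reciprocity gives $(\lambda_x,\delta_x)_{w_1}=0$. So $\delta_x$ is a square at $w_1$, and $w_1$ is split.

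If $\sigma\neq0$, then $\delta_x\ne1$. Also $\delta_x\ne\delta_x'$, by \eqref{eq:projection} and orthogonality to $\cX_0$. By Chebotarev's theorem, there is a place $w_0\notin T$ at which $\delta'_x$ is a square and $\delta_x$ is not. This place is split. Argue as before with $T\cup\{w_0\}$, requiring in addition that $\lambda_x$ be a uniformiser at $w_0$. Then $(\lambda_x,\delta_x)_{w_0}=\sigma$, so the remaining place $w_1$ is again split.
\end{proof}

\subsection{An open set of norms}
Put $\cL(n)=\H^0(C,\cO_C(nx^*))$ and
\[
\mathbf A_n:=\{f\in\cL(2n):\ f(x)=\lambda_x\text{ for all }x\in Z\}.
\]
For large $n$, this is an affine space over $k$.

\begin{lemma}\label{lem:open}
For all sufficiently large $n$ and all $v\in S$, there is a non-empty open set $U_v\subset\mathbf A_n(k_v)$ such that every $f\in U_v$ has polar divisor $2nx^*$ and satisfies $f/c_v\in N_v$.
\end{lemma}

\begin{proof}
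The form $q$ is similar to a form $\lr{1,b_1,b_2,b_3}$, whose non-zero values over $k_v(C)$ lie in $N_v$. Multiplying by squares, we may assume that $b_1$ and $b_2$ lie in $\cL(e)$ for some $e\ge1$, and vanish on $Z$. Extend scalars to $k_v$, and consider the polynomial map
\[
\Psi\colon\cL(n)\times\cL(n-e)^2\longrightarrow\cL(2n),\qquad(s,g_1,g_2)\longmapsto s^2+b_1g_1^2+b_2g_2^2 .
\]
For large $n$, Riemann--Roch and Lemma~\ref{lem:values}(i) provide $s\in\cL(n)$ with polar divisor $nx^*$, having no zero in common with $b_1b_2$, and satisfying $s(x)^2=\lambda_x/c_v$ for $x\in Z$. Put $j=\lfloor n/2\rfloor$, and choose $h\in\cL(j)$ with polar divisor $jx^*$.

We claim that $\Psi$ is a submersion at the point $\xi=(s,b_2,b_1h)$. For large $n$, multiplication by $h$ induces an isomorphism
\[
\cL(n-e)/\cL(n-e-j)\longrightarrow\cL(n-e+j)/\cL(n-e),
\]
since it is injective and both sides have dimension $j\deg x^*$. So the image of the differential at $\xi$ is
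\[
s\cL(n)+b_1b_2\bigl(\cL(n-e)+h\cL(n-e)\bigr)=s\cL(n)+b_1b_2\cL(n-e+j).
\]
Let $V$ be the zero scheme of $s$. The restriction map $\cL(2n)\to\cO(V)$ has kernel $s\cL(n)$. The restriction map $\cL(n-e+j)\to\cO(V)$ is surjective, because $\H^1(C,\cO_C((j-e)x^*))=0$. As $b_1b_2$ is a unit on $V$, the claim follows.

By the implicit function theorem, the image of $\Psi$ contains a neighbourhood of $\Psi(\xi)$. The function $c_v\Psi(\xi)$ has polar divisor $2nx^*$ and lies in $\mathbf A_n(k_v)$. Take $U_v$ to be a small neighbourhood of it.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
By Proposition~\ref{prop:injective}, it suffices to show that the family $(c_v)$ fixed above lies in the image of $\gamma$.

Choose $v^*\notin S$ splitting completely in all the fields $k(x)(\sqrt{\delta_x})$, $x\in Z$. Then all places above $v^*$ are split. The closure $\ol{x^*}$ is an ample divisor on $\cC$. So, for large $n$, the $\cO_S$-module $\H^0(\cC,\cO(2n\ol{x^*}))$ surjects onto the ring of functions on the closure of $Z$. By Lemma~\ref{lem:values}(ii), it therefore contains a point of $\mathbf A_n$. Strong approximation for affine space away from $v^*$ now gives $f\in\mathbf A_n(k)$ such that:
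\begin{itemize}
\item $f\in U_v$ for all $v\in S$;
\item $f$ is regular on $\cC_{\cO_v}\setminus\ol{x^*}$ for all $v\notin S\cup\{v^*\}$.
\end{itemize}
By Lemma~\ref{lem:open}, $f$ has polar divisor $2nx^*$, and $f/c_v\in N_v$ for $v\in S$.

Let $v\notin S$. We check that $f$ is admissible over $k_v$. For $v=v^*$, every closed fibre has a rational point by Lemma~\ref{lem:good}(i). For $v\ne v^*$, let $\theta$ be a zero of $f$ on $C_{k_v}$, and suppose that its closure meets that of $x\in Z$ at a place $w$. Then $\lambda_x=f(x)$ vanishes modulo $w$, so $w$ is split by Lemma~\ref{lem:values}(ii). Thus $X_\theta$ has a rational point, again by Lemma~\ref{lem:good}(i). Since the poles of $f$ have even order, $f$ is admissible.

Lemmas~\ref{lem:good}(ii) and~\ref{lem:values}(ii) now give $f\in N_v$ for all $v\notin S$. By \eqref{eq:sha}, $f$ defines an element of $\Sha\CH_0(X)$, and $\gamma(f)=(c_v)$.
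\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
If $v\notin S$ splits completely in $\Lambda$, then $M_v=k_v^*$ by Lemma~\ref{lem:good}(iii). Hence every $a\in\cX$ is a square at all such places, and so is a square in $\Lambda$ by Chebotarev's theorem. The first assertion now follows from Theorem~\ref{thm:duality}.

Suppose that $q$ has a local model of corank at most $1$ at $x\in Z$. Then one of the two residues of $q$ in the Witt group of $k(x)$ is represented by a form of dimension at most $1$. These residues are the classes of $\lr{u_1,u_2}$ and $\lr{u_3,u_4}$, so $\delta_x=1$ or $\delta'_x=1$. If this holds for all $x\in Z$, we may take $\Lambda=k$.
\end{proof}

\section{Geometrically rational threefolds: proofs of Theorems~\ref{thm:example} and~\ref{thm:overQ}}\label{sec:threefolds}

\subsection{A family of quadric surface fibrations}
Choose non-zero $a,b\in\cO_k$ such that the finite set
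\[
\Sigma:=\{v\in\Omega:\ \text{none of }a,\ b,\ ab\text{ is a square in }k_v\}
\]
is non-empty and contains no dyadic place. This is possible by weak approximation. The set $\Sigma$ contains no archimedean place. The field $\Lambda=k(\sqrt a,\sqrt b)$ is biquadratic, and its decomposition group at each $v\in\Sigma$ is the whole of $\Gal(\Lambda/k)$.

Choose polynomials
\begin{equation}\label{eq:Ri}
R_i(t)=(t+n_i)^2-r_i^2t\qquad(i=1,2),\qquad n_i,r_i\in\cO_k,
\end{equation}
with splitting fields $k(\sqrt b)$ and $k(\sqrt{ab})$ respectively. For instance, take $r_1=r_2=2$, $n_1=1-b$ and $n_2=1-ab$. Put $R=R_1R_2$. For $\varepsilon,c\in k^*$, let $X\to\P^1_k$ be the model attached in Section~\ref{sec:model} to
\begin{equation}\label{eq:form}
q=\lr{1,\ -a,\ c\,tR,\ -ac\,(t+\varepsilon R)R}.
\end{equation}
Here $C'$ is the smooth projective model of $y^2=t(t+\varepsilon R)$, and $\alpha=(a,-ctR)$.

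The polynomials $t$, $R_1$, $R_2$ and $t+\varepsilon R$ are pairwise coprime, and the coefficients of $q$ have degrees $0,0,5,8$. So $0$ and $\infty$ have type II, and $Z$ consists of the two points $R_1=0$ and $R_2=0$. At both of them, $\delta_x=\delta_x'=a$. Let $p_0,p_\infty\in X(k)$ be the vertices of the fibres over $0$ and $\infty$. By Tsen's theorem, $X$ is geometrically rational.

\begin{lemma}\label{lem:pic}
The Galois module $\Pic(X_{\ol k})$ is independent of $\varepsilon$ and $c$ up to isomorphism, and is split by $\Lambda$. We have $\Sha^1(k,T_X)=0$. If $k$ is totally imaginary, then $\Sha\CH_0(X)$ maps to zero in $\H^6_{\textup{\'et}}(X,\mu_n^{\otimes3})$ for all $n$.
\end{lemma}

\begin{proof}
The discriminant of $q$ is not a square in $\ol k(t)$, so the Picard group of $Q_{\ol k(t)}$ is generated by the hyperplane class. Thus $\Pic(X_{\ol k})$ is the direct sum of a trivial module $\Z$ and the group of vertical divisors modulo differences of fibres. The only reducible geometric fibres lie over the four roots of $R$. Each is the sum of the two components $y_1=\pm\sqrt a\,y_2$ and the two exceptional divisors over $y_3=\pm\sqrt a\,y_4$. This proves the first assertion.

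Let $M$ be a torsion Galois module split by $\Lambda$. By Chebotarev's theorem, $\Sha^1(k,M)$ is contained in $\H^1(\Gal(\Lambda/k),M)$. For $v\in\Sigma$, the latter group injects into $\H^1(k_v,M)$ by inflation. Hence $\Sha^1(k,M)=0$. Taking $M=\Pic(X_{\ol k})\otimes\Q/\Z$ gives $\Sha^2(k,\Pic(X_{\ol k}))=0$. By Poitou--Tate duality for tori \cite[I, Theorem 4.20]{Mil}, we obtain $\Sha^1(k,T_X)=0$.

Suppose that $k$ is totally imaginary, and put $H=\H^4(X_{\ol k},\mu_n^{\otimes3})$. As $X_{\ol k}$ is rational, Poincar\'e duality shows that $\H^5(X_{\ol k},\mu_n^{\otimes3})=0$ and that $H$ is the Cartier dual of $\Pic(X_{\ol k})/n$. The field $k$ and its completions have cohomological dimension at most $2$. Over each of them, the Hochschild--Serre spectral sequence therefore identifies the classes of degree $0$ in $\H^6$ with $\H^2(-,H)$. So the cycle class of an element of $\Sha\CH_0(X)$ lies in $\Sha^2(k,H)$. By \cite[I, Theorem 4.10]{Mil}, this group is dual to $\Sha^1(k,\Pic(X_{\ol k})/n)=0$.
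\end{proof}

\begin{proposition}\label{prop:X}
We have $\cX_0=\{1\}$ and $\cX\subset\{1,a\}$. Moreover:
\begin{enumerate}[(i)]
\item if $v(\varepsilon)>0$ for all $v\in\Sigma$, then $\Sha\CH_0(X)\cong\Z/2$;
\item if $C'$ has good reduction at some $v\in\Sigma$, then $\Sha\CH_0(X)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both points of $Z$ have degree $2$, so $N_{k(x)/k}(a)$ is a square and $\cX_0=\{1\}$. By Lemma~\ref{lem:good}(iii), an element of $\cX$ is a square at almost every place where $a$ is a square. Hence $\cX\subset\{1,a\}$. By Theorem~\ref{thm:duality}, it remains to decide whether $a\in\cX$.

(i) Let $v\in\Omega$ and $c'\in M_v$. We must show that $(a,c')_v=0$, and we may assume that $a$ is not a square in $k_v$.

If $v\notin\Sigma$, then $b$ or $ab$ is a square in $k_v$, so $R$ has a root in $k_v$. By Lemma~\ref{lem:residues}(iii), the class $(c')\cup\alpha$ has residue $(c',a)\in\Br(k_v)$ above this root. It vanishes by \eqref{eq:criterion}.

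If $v\in\Sigma$, let $F$ be the completion of $k_v(t)$ for the Gauss valuation. Its residue field is $\F_v(t)$. Since $v$ is non-dyadic and $v(\varepsilon)>0$, the element $t(t+\varepsilon R)=t^2(1+\varepsilon R/t)$ is a square in $F$. So $E_{k_v}$ embeds in $F$, and $(c',a,-ctR)=0$ in $\H^3(F)$. As $\H^3(k_v)=0$, this says that $(c',a,tR)=0$.

Suppose that $(c',a)_v\neq0$. Then $(c',a)=(\varpi_v,u)$ in $\Br(k_v)$, with $\varpi_v$ a uniformiser and $u$ a non-square unit. Taking the residue for the Gauss valuation gives $(\ol u,t\ol R)=0$ in $\Br(\F_v(t))$. But $t\ol R$ has degree $5$, so this class has the non-trivial residue $\ol u$ at infinity. This is a contradiction.

(ii) Let $v\in\Sigma$ be a place of good reduction for $C'$, and let $c'\in k_v^*$. Both $R_i$ are irreducible over $k_v$, and every quadratic field extension of $k_v$ splits $(c',a)$. By Lemma~\ref{lem:residues}, the class $(c')\cup\alpha$ has no non-zero residue. By Theorem~\ref{thm:kato}(ii), it follows that $M_v=k_v^*$. Since $a$ is not a square in $k_v$, we get $a\notin\cX$.
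\end{proof}

\subsection{An explicit generator}

\begin{proposition}\label{prop:generator}
Suppose that $v(\varepsilon)>0$ for all $v\in\Sigma$. Suppose also that the quaternion algebra $(a,c)$ is ramified at exactly two places, $v_0\in\Sigma$ and $v_1\notin\Sigma$, and that $(a,c,t)=0$ in $\H^3(E_{k_{v_1}})$. Then $p_0-p_\infty$ is the non-zero element of $\Sha\CH_0(X)$.
\end{proposition}

\begin{proof}
We have $\varphi_k(p_0-p_\infty)=t$. By \eqref{eq:Ri}, each $R_i$ is a norm from $k(\sqrt t)$, so $(t,R)=0$. Since also $(t,-t)=0$, we find
\[
(t)\cup\alpha=(t,a,-ctR)=(a,c,t).
\]
By our hypotheses, this class vanishes in $\H^3(E_{k_v})$ for every $v\ne v_0$. So $t\in N_v$ for these places.

Over $k_{v_0}$, each $R_i$ is a norm from $L(t)$ for a quadratic field extension $L/k_{v_0}$, and $L$ splits $(a,c)$. By the projection formula, $(a,c,R)=0$ over $k_{v_0}(t)$. Therefore, over this field,
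\[
(c)\cup\alpha=(a,c,-c)+(a,c,t)+(a,c,R)=(t)\cup\alpha ,
\]
and so $t/c\in N_{v_0}$. By \eqref{eq:sha}, the cycle $p_0-p_\infty$ lies in $\Sha\CH_0(X)$. Finally,
\[
\lr{p_0-p_\infty,\,a}=(a,c)_{v_0}\ne0,
\]
where $a\in\cX$ by the proof of Proposition~\ref{prop:X}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose $\varepsilon\in k^*$ with positive valuation at every place of $\Sigma$, and choose $v_0\in\Sigma$. The curve $C'$ does not depend on $c$. Let $v_1\notin\Sigma$ be a non-dyadic finite place, inert in $k(\sqrt a)$, at which $C'$ has good reduction.

The quaternion algebra ramified exactly at $v_0$ and $v_1$ is split by $k(\sqrt a)$, so it equals $(a,c)$ for some $c\in k^*$. Since $C'\to\P^1$ is branched at $0$ and $\infty$, the function $t$ has even order at every point of $C'$. Hence $(a,c,t)$ has no non-zero residue on $C'$, and it vanishes over $k_{v_1}$ by Theorem~\ref{thm:kato}(ii). Propositions~\ref{prop:X} and~\ref{prop:generator} now give (i), and Lemma~\ref{lem:pic} gives (ii) and (iii).
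\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overQ}]
Take $k=\Q$, $a=-1$ and $b=c=-7$. Since $-7$ is a square in $\Q_2$, we have $\Sigma=\{7\}$. The polynomials
\[
R_1=(t+2)^2-t=t^2+3t+4,\qquad R_2=(t+2)^2-36t=t^2-32t+4
\]
have discriminants $-7$ and $7\cdot12^2$. With these choices, \eqref{eq:form} is the form defining $X_\varepsilon$. The tori are isomorphic by Lemma~\ref{lem:pic}, and $\Sha\CH_0(X_7)\cong\Z/2$ by Proposition~\ref{prop:X}(i).

For $\varepsilon=1$, put $s=t-2$. Then $R\equiv s^4\pmod 7$, so
\[
t(t+R)\equiv(s+2)(s^4+s+2)\pmod 7 .
\]
The quartic does not vanish at $s=-2$. A multiple root of it would satisfy $s^3=-2$, hence $-s+2=0$, which is impossible since $2^3\not\equiv-2\pmod 7$. So $C'$ has good reduction at $7$, and $\Sha\CH_0(X_1)=0$ by Proposition~\ref{prop:X}(ii).
\end{proof}

\begin{remark}
On $X_7$, the non-zero class is again $p_0-p_\infty$. Indeed, $(-1,-7)$ is ramified exactly at $7$ and at the real place. For real $t<0$ we have $R_1(t)\ge7/4$ and $R_2(t)\geq-36t$, so $t(t+7R(t))<0$. Thus $t$ is non-negative on $C'(\R)$ wherever it is defined. By Witt's theorem \cite{Wit34}, it is a sum of two squares in $\R(C')$. So Proposition~\ref{prop:generator} applies with $v_1$ the real place.
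\end{remark}

\begin{remark}
The kernel of \eqref{eq:char} can be arbitrarily large. Let $X$ be as in Theorem~\ref{thm:example}, and put $Y=X^r\times\P^s$. The $r$ coordinate inclusions $X\to Y$ through a rational point, together with the $r$ projections $Y\to X$, show that $(\Z/2)^r\subset\Sha\CH_0(Y)$. On the other hand, $\Pic(Y_{\ol k})$ is still split by $\Lambda$, so $\Sha^1(k,T_Y)=0$ by the argument of Lemma~\ref{lem:pic}.
\end{remark}

\begin{thebibliography}{CTSk93}

\bibitem[CT83]{CT83} J.-L. Colliot-Th\'el\`ene, \emph{Hilbert's Theorem 90 for $K_2$, with application to the Chow groups of rational surfaces}, Invent. Math. \textbf{71} (1983), 1--20.

\bibitem[CT00]{CT00} J.-L. Colliot-Th\'el\`ene, \emph{Principe local-global pour les z\'ero-cycles sur les surfaces r\'egl\'ees}, J. Amer. Math. Soc. \textbf{13} (2000), 101--124.

\bibitem[CTS81]{CTS81} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{On the Chow groups of certain rational surfaces: a sequel to a paper of S. Bloch}, Duke Math. J. \textbf{48} (1981), 421--447.

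\bibitem[CTSk93]{CTSk93} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{Groupe de Chow des z\'ero-cycles sur les fibr\'es en quadriques}, $K$-Theory \textbf{7} (1993), 477--500.

\bibitem[Ful98]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HW16]{HW16} Y. Harpaz and O. Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. (2) \textbf{183} (2016), 229--295.

\bibitem[Kat86]{Kat86} K. Kato, \emph{A Hasse principle for two dimensional global fields}, J. Reine Angew. Math. \textbf{366} (1986), 142--183.

\bibitem[MS82]{MS82} A. S. Merkurjev and A. A. Suslin, \emph{$K$-cohomology of Severi--Brau
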